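# Detailed balance does not select the equilibrium: a sharp dichotomy for coagulation–fragmentation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solution of the Becker–Döring equations with mass $\rho$ converges to the equilibrium of mass $\min(\rho,\rho_s)$, where $\rho_s$ is the critical mass. Cañizo (2007) extended this to a class of coagulation–fragmentation equations with detailed balance. He asked whether it also holds for the kernels $i^\alpha j^\beta+i^\beta j^\alpha$ with $\alpha,\beta>0$. We show that it does not. With the standard fragmentation rates, every mass in $(0,\min(\rho,\rho_s))$ is the limiting mass of a solution with finitely supported data, and for $\rho\le\rho_s$ the principle fails on an open dense set of data. Within this family of kernels, the principle holds for all data exactly when $\min(\alpha,\beta)\le0$. We prove both sides of the dichotomy for any number of monomer species and for every solution of finite mass.

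## 1. Introduction

Let $d\ge1$ be the number of monomer species and let $\Omega=\mathbb N_0^d\setminus\{0\}$. Write $|\cdot|$ for the $\ell^1$ norm, $e_1,\dots,e_d$ for the unit vectors, and $\hat x=x/|x|$. We study

$$\dot c_x=\frac12\sum_{y+y'=x}W_{y,y'}-\sum_{y}W_{x,y},\qquad W_{x,y}=a_{x,y}c_xc_y-b_{x,y}c_{x+y}.\tag{1}$$

The coefficients are symmetric and nonnegative, and they satisfy detailed balance:

$$a_{x,y}Q_xQ_y=b_{x,y}Q_{x+y},\qquad Q_x>0,\quad Q_{e_k}=1 .$$

Set
$$\|c\|_p=\sum_x|x|^p|c_x|,\qquad \|c\|=\|c\|_1,\qquad \rho(c)=\sum_x x\,c_x .$$
For $\rho\in(0,\infty)^d$ let $X_\rho=\{c\ge0:\rho(c)=\rho\}$, with the topology of $\|\cdot\|$. *Weak\* convergence* means coordinatewise convergence with bounded norm.

A *solution* is a nonnegative $c(t)$, $t\ge0$, with locally bounded norm and locally absolutely continuous coordinates, which satisfies (1) almost everywhere. The equilibria are $\bar c^z_x=Q_xz^x$, where $z$ ranges over
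$$\mathcal E=\{z\in[0,\infty)^d:\|\bar c^z\|<\infty\}.$$
Put $\mathcal E_+=\mathcal E\cap(0,\infty)^d$.

For $d=1$, let $z_s$ be the radius of convergence of $\sum Q_iz^i$, and let $\rho_s=\sum iQ_iz_s^i$. The *critical-mass principle* asserts that a solution of mass $\rho$ converges weak\* to the equilibrium of mass

$$\rho_\infty=\min(\rho,\rho_s).\tag{2}$$

### 1.1 Previous results

Ball, Carr and Penrose [3] and Ball and Carr [1] proved (2) for the Becker–Döring equations. Carr [7] treated strong fragmentation. For weak fragmentation, Carr and da Costa [8] proved weak\* convergence to some equilibrium. That equilibrium was identified in [8, 4] when every reaction involves a cluster of bounded size.

The best result for the full system with weak fragmentation is due to Cañizo [5]. He proves (2) under the following hypotheses, with $0\le\lambda<1$:

- $a_{i,j},b_{i,j}\le K(i^\lambda+j^\lambda)$ and $\sum_{j<i}b_{j,i-j}\le Ki^\gamma$;
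- $Q_i^{1/i}\to1/z_s$, and $Q_iz_s^i$ is decreasing;
- the datum has a finite moment of order $\max(2-\lambda,1+\lambda,1+\gamma)$;
- $a_{i,1}\ge K_1i^\lambda$.

The last hypothesis excludes $a_{i,j}=i^\alpha j^\beta+i^\beta j^\alpha$ with $\alpha,\beta>0$. Cañizo writes that "whether the result is true also in this case is an open question" [5, §1]. To our knowledge it has remained open; see also [6, §5].

For $d=2$, Scholten [11] showed that sequences minimising the relative entropy on $X_\rho$ converge weak\* to $\bar c^z$, where $z\in\mathcal E_+$ is the unique solution of

$$\big(\rho-\rho(\bar c^z)\big)\cdot\ln(z/w)\ge0\quad\text{for all }w\in\mathcal E_+ .\tag{3}$$

Here logarithms and quotients act coordinatewise. Condition (3) is the multicomponent form of (2). In [12] he proved that every datum of the two-component Becker–Döring system admits a solution converging to this equilibrium, assuming in particular a uniform concavity condition on the bulk part of $\ln Q$.

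### 1.2 The answer to Cañizo's question

Take $d=1$, the kernel in question, and the surface-energy fragmentation law of the model example in [5]:

$$a_{i,j}=i^\alpha j^\beta+i^\beta j^\alpha,\qquad b_{i,j}=a_{i,j}\,e^{\sigma((i+j)^\mu-i^\mu-j^\mu)}.\tag{4}$$

Here $\sigma>0$, $0<\mu<1$, $\alpha\le\beta$, $0\le\beta\le1$ and $\alpha+\beta\le1$. Then $Q_i=e^{\sigma(i-i^\mu)}$, $z_s=e^{-\sigma}$ and $\rho_s<\infty$. There is no gelation in this range: all solutions conserve mass at all finite times.

**Theorem 1.** *Consider (4) and let $\rho>0$. Every solution of mass $\rho$ converges weak\* to an equilibrium, whose mass we call $\rho_\infty$. If $\alpha\le0$, then (2) holds for every solution. If $\alpha>0$, the following hold.*

**(a)** *Every number in $(0,\min(\rho,\rho_s))$ equals $\rho_\infty$ for the unique solution starting from some finitely supported datum in $X_\rho$.*

**(b)** *There is a compact, nowhere dense set $\mathcal K\subset X_\rho$ such that $\rho_\infty<\rho$ for every solution starting in $X_\rho\setminus\mathcal K$.*

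**(c)** *Let $\rho<\rho_s$ and $p\ge1$. The equilibrium $\bar c$ of mass $\rho$ attracts all solutions starting in some ball $\{c\in X_\rho:\|c-\bar c\|_p<\delta\}$ if and only if $p\ge1+\alpha$.*

For $\alpha+\beta<1$, the examples in (a) satisfy every hypothesis of [5], with $\lambda=\alpha+\beta$, except the lower bound on $a_{i,1}$. The answer to Cañizo's question is therefore negative, for every mass.

### 1.3 General results

From now on $d$ is arbitrary. We assume, for some $\beta\in[0,1]$ and positive constants $A,B,C_Q$, that

$$a_{x,y}\le A(|x|+|y|),\qquad a_{x,e_k}>0,\qquad |\ln Q_x|\le C_Q|x|,\tag{H1}$$

$$\sum_{y+y'=x}(|y|\wedge|y'|)\,b_{y,y'}\le B|x|^\beta .\tag{H2}$$

Condition (H2) expresses weak fragmentation: a cluster of size $n$ sheds mass at rate $O(n^\beta)$.

**Theorem 2.** *Assume in addition that, for some $\alpha,\kappa>0$,*

$$a_{x,y}\ge\kappa(|x|\wedge|y|)^{\alpha+\beta}.\tag{P}$$

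*Put $C_1=\frac2\alpha\sqrt{B/\kappa}$ and $C_2=4Be^{1/\alpha}/\kappa$. Every solution of mass $\rho$ converges weak\* to a single equilibrium, with masses*

$$\rho_{\infty,k}=\inf_{t\ge0,\ L\ge1}\Big\{\sum_x x_k\min\Big(1,\frac L{|x|}\Big)c_x(t)+C_1\sqrt{|\rho|}\,L^{-\alpha/2}\Big\}.\tag{5}$$

*The convergence is in norm if and only if*

$$\sum_x(|x|-L)_+\,c_x(t)\le C_2L^{-\alpha}\quad\text{for all }t\ge0,\ L\ge1.\tag{6}$$

For example, let $m^N\in X_\rho$ equal $\rho_k/N$ at $Ne_k$, for $k=1,\dots,d$, and vanish elsewhere. Taking $t=0$ and $L=N^{2/(2+\alpha)}$ in (5) shows that solutions starting from $m^N$ satisfy

$$|\rho_\infty|=O\big(N^{-\alpha/(2+\alpha)}\big).\tag{7}$$

So under (P) the selection rule (3) fails for every $\rho$ and every $d$.

For the positive result, let $\Sigma=\{\theta\in[0,1]^d:|\theta|=1\}$. Put $r_k(x)=Q_{x-e_k}/Q_x$ if $x-e_k\in\Omega$, and $r_k(x)=0$ otherwise. We use the following regularity condition.

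**(R)** There is a continuous $\pi:\Sigma\to[0,\infty)^d$ such that $\pi_k(\theta)>0$ whenever $\theta_k>0$, and $r_k(x)-\pi_k(\hat x)\to0$ as $|x|\to\infty$.

Physically, $\pi_k(\theta)$ is the saturation density of species $k$ over a bulk phase of composition $\theta$. For $d=1$, (R) says that $Q_{i-1}/Q_i\to z_s$.

**Theorem 3.** *Assume (H1), (H2), (R) and, for some $\kappa>0$,*

$$a_{x,y}\le A(|x|^\beta+|y|^\beta),\qquad a_{x,e_k}\ge\kappa|x|^\beta.\tag{S}$$

*Then every solution of mass $\rho\in(0,\infty)^d$ converges weak\* to $\bar c^z$, where $z\in\mathcal E_+$ is the unique solution of (3). Its entropy relative to $\bar c^z$ tends to zero. The lost mass $\rho-\rho(\bar c^z)$ is a nonnegative combination of compositions $\theta$ with $\pi(\theta)=z$. For $d=1$, (2) holds.*

Theorem 3 extends [12] to any number of species, to reactions between arbitrary clusters, and to all solutions, and it needs no concavity. For $d=1$ it needs no moment hypothesis and allows $\beta=1$. It does not contain the theorem of [5], which requires neither (H2) nor (R).

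### 1.4 Method

The idea we take from [11] is to replace monotonicity in the monomer density by a three-point identity for relative entropies, (10) below, which accounts for mass lost at infinity. Selection then becomes the question of whether a trajectory is a minimising sequence.

Under (S), a defect-measure argument shows that it is. Under (P), a moving cutoff shows that large clusters can merge too quickly to evaporate. The identity then gives uniqueness of the limit and the lower semicontinuity needed for Theorem 1(a).

## 2. Preliminaries

This section uses only detailed balance, (H1) and (H2). Write
$$\Delta\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y),\qquad \chi_N(x)=\min\{1,(2-|x|/N)_+\}.$$
Since $(|x|\wedge|y|)(|x|+|y|)\le2|x||y|$, we have

$$\sum_{x,y}(|x|\wedge|y|)\,(a_{x,y}c_xc_y+b_{x,y}c_{x+y})\le2A\|c\|^2+B\|c\|.\tag{8}$$

**Lemma 4.** *Let $\phi$ be Lipschitz on $\mathbb N_0^d$ with $\phi(0)=0$. Along every solution, $\sum\phi(x)c_x$ is locally Lipschitz in time, and*
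$$\frac d{dt}\sum_x\phi(x)c_x=\frac12\sum_{x,y}\Delta\phi(x,y)\,W_{x,y}\quad\text{a.e.}$$

*Proof.* The integrated identity holds for the finitely supported function $\chi_N\phi$. Its Lipschitz constant is at most $3\operatorname{Lip}\phi$, so $|\Delta(\chi_N\phi)|\le6\operatorname{Lip}\phi\,(|x|\wedge|y|)$. Let $N\to\infty$, using (8) and dominated convergence. ∎

In particular $\rho(c(t))$ is constant, and by (8) each $c_x$ is globally Lipschitz in time. By Scheffé's lemma, weak\* convergence of a solution is norm convergence exactly when the limit has mass $\rho$.

**Lemma 5.** *Let $h>0$ be nondecreasing, with $h(s)/s$ nonincreasing. Then $M_h(t)=\sum|x|h(|x|)c_x(t)$ satisfies $M_h(t)\le e^{6A|\rho|t}M_h(0)$.*

*Proof.* Replacing $h$ by $h(\cdot\wedge N)$ and using monotone convergence, we may assume that $\phi(x)=|x|h(|x|)$ is Lipschitz. For $j=|y|\le i=|x|$ we have $h(i+j)\le(1+j/i)h(i)$. Hence $0\le\Delta\phi\le3jh(i)$ and $a_{x,y}\Delta\phi\le6A|y|\phi(x)$. Apply Lemma 4, discard the fragmentation term, and use Gronwall's lemma. ∎

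Solutions exist for every datum of finite mass, by the standard truncation argument [2, 11]. Keep only the clusters and reactions of total size at most $N$. By the de la Vallée-Poussin theorem there is an unbounded $h$ as in Lemma 5 with $M_h(0)<\infty$. Lemma 5 and (8) make the truncated solutions precompact in norm, locally uniformly in time, and one passes to the limit in (1).

### Relative entropy

Let
$$U(c)=\sum_xc_x(\ln c_x-1),\qquad V(c)=U(c)-\sum_xc_x\ln Q_x.$$
For $0\le s\le1$ we have $s|\ln s|\le\sqrt{|x|}\,s+e^{-\sqrt{|x|}/2}$. So the series for $U$ converges uniformly on norm-bounded sets, where $U$ is therefore bounded and weak\* continuous. The same holds for $\sum F_xc_x$ whenever $F_x=o(|x|)$. By (H1), $V$ is norm continuous and bounded on $X_\rho$.

For $z\in\mathcal E_+$ and $\Psi(s)=s\ln s-s+1\ge0$, define

$$H[c\,|\,z]=\sum_x\bar c^z_x\,\Psi(c_x/\bar c^z_x)=V(c)-\rho(c)\cdot\ln z+\sum_x\bar c_x^z .\tag{9}$$

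Subtracting instances of (9) gives Scholten's identity [11, Lemma 4.2]: for $z,w\in\mathcal E_+$,

$$H[c\,|\,w]=H[c\,|\,z]+H[\bar c^z|\,w]+\big(\rho(c)-\rho(\bar c^z)\big)\cdot\ln(z/w).\tag{10}$$

With $c=\bar c^w$ it becomes

$$H[\bar c^w|\,z]+H[\bar c^z|\,w]=\big(\rho(\bar c^z)-\rho(\bar c^w)\big)\cdot\ln(z/w).\tag{11}$$

This has two consequences.

- *At most one $z$ satisfies (3).* If $z$ and $w$ both do, adding the two inequalities makes the right side of (11) nonpositive.
- *An equilibrium is determined by its masses.* Indeed $z_k=0$ exactly when $\rho_k(\bar c^z)=0$, and (11) applies to the remaining species.

### The H-theorem for every solution

Let
$$D(c)=\sum_{x,y}\Big(\sqrt{a_{x,y}c_xc_y}-\sqrt{b_{x,y}c_{x+y}}\Big)^2 .$$

**Lemma 6.** *Every solution satisfies*
$$V(c(t))+2\int_s^tD(c(\tau))\,d\tau\le V(c(s))\qquad(0\le s\le t).$$
*Hence $\int_0^\infty D\,dt<\infty$, each $H[c(t)|z]$ is nonincreasing, and every weak\* limit point as $t\to\infty$ is an equilibrium.*

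*Proof.* For small $\varepsilon>0$ put
$$u_x=c_x/Q_x,\qquad v_x=\max(u_x,\varepsilon^{|x|}),\qquad \psi(x)=\ln v_x,\qquad \eta=\sum_x|x|Q_x\varepsilon^{|x|}.$$
Then $|\psi(x)|\le C_\varepsilon|x|$ uniformly in time, and $\eta\to0$ as $\varepsilon\to0$. The $C^1$ function $h_x(r)=\int_0^r\ln\max(r'/Q_x,\varepsilon^{|x|})\,dr'$ satisfies
$$0\le h_x(r)-r\big(\ln(r/Q_x)-1\big)\le Q_x\varepsilon^{|x|}.$$

The chain rule for a finite sum gives
$$\frac d{dt}\sum_x\chi_N(x)h_x(c_x)=\frac12\sum_{x,y}\chi_N(x+y)\,T_{x,y}+\frac12\sum_{x,y}E^N_{x,y}W_{x,y},$$
where
$$T_{x,y}=a_{x,y}Q_xQ_y\,(u_xu_y-u_{x+y})\ln\frac{v_{x+y}}{v_xv_y},$$
$$E^N_{x,y}=\big(\chi_N(x+y)-\chi_N(x)\big)\psi(x)+\big(\chi_N(x+y)-\chi_N(y)\big)\psi(y).$$
We have $|x|\,|\chi_N(x+y)-\chi_N(x)|\le\min(|x|,2|y|)$, so $|E^N_{x,y}|\le4C_\varepsilon(|x|\wedge|y|)$. Also $E^N\to0$ pointwise. By (8), the time integral of the last sum tends to zero as $N\to\infty$.

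Next we claim that
$$T_{x,y}\le P_{x,y}:=a_{x,y}Q_xQ_y\big(\varepsilon^{|x|}v_y+v_x\varepsilon^{|y|}\big).$$
If $u_xu_y\ge u_{x+y}$, then $v_xv_y\ge v_{x+y}$ and $T_{x,y}\le0$. So $T_{x,y}>0$ forces
$$u_xu_y<u_{x+y}\le v_{x+y}<v_xv_y.$$
In that case $v_x=\varepsilon^{|x|}$ or $v_y=\varepsilon^{|y|}$, and the claim follows from $v_{x+y}\ln(v_xv_y/v_{x+y})\le v_xv_y$.

Since $\sum P_{x,y}\le4A\eta(|\rho|+\eta)$, monotone convergence in $N$ gives
$$V(c(t))+\frac12\int_s^t\sum_{x,y}(P_{x,y}-T_{x,y})\,d\tau\le V(c(s))+\eta+2A\eta(|\rho|+\eta)(t-s).$$
Let $\varepsilon\to0$. Fatou's lemma and the inequality $(r-r')\ln(r/r')\ge4(\sqrt r-\sqrt{r'})^2$ give the entropy inequality.

Each summand of $D(c(t))$ is integrable and uniformly continuous on $[0,\infty)$, so it tends to zero. As $a_{x,e_k}>0$, any limit point $c$ satisfies $c_{x+e_k}/Q_{x+e_k}=c_{e_k}c_x/Q_x$. Thus $c=\bar c^z$ with $z_k=c_{e_k}$, and $z\in\mathcal E$ by Fatou's lemma. ∎

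## 3. Proof of Theorem 2

Conditions (P) and (H1) force $\alpha+\beta\le1$. Quadratic lower bounds on the coagulation flux across a fixed size are familiar from the theory of gelation [9]. We let that size move.

**Step 1: a differential inequality.** Let $\tau(x)$ be either $x_k/|x|$ or the constant $1$. For $R\ge1$ put
$$\phi_R(x)=\tau(x)(|x|-R)_+,\qquad G_R(c)=\sum_x\phi_R(x)c_x,\qquad \mathcal N=\sum_{|x|>R}\tau(x)c_x .$$

The function $\phi_R$ is a nonnegative linear function times the factor $(1-R/|x|)_+$, which is nondecreasing in $|x|$. Hence it is superadditive. Its partial derivatives lie in $[0,1]$: for $\tau=x_k/|x|$ and $|x|>R$ they equal $\delta_{kl}(1-R/|x|)+Rx_k/|x|^2$. Therefore
$$0\le\Delta\phi_R(x,y)\le(|x|\wedge|y|)\,\mathbf 1_{\{|x+y|>R\}}.$$
Moreover $\tau(x+y)\le\max(\tau(x),\tau(y))$. So for $|x|,|y|>R$,
$$\Delta\phi_R(x,y)=R\big(\tau(x)+\tau(y)-\tau(x+y)\big)\ge R\,\tau(x)\tau(y).$$

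Let $R(t)$ be $C^1$ and strictly increasing, and set $G(t)=G_{R(t)}(c(t))$. On $\Omega$, the function $\phi_R$ is affine in $R$ between consecutive integers. Thus Lemma 4 and the product rule apply. Using (P) and (H2), we obtain almost everywhere

$$\dot G\ge\frac\kappa2R^{1+\alpha+\beta}\mathcal N^2-\dot R\,\mathcal N-\frac B2R^{\beta-1}\sum_{|x|>R}|x|c_x .\tag{12}$$

**Step 2: convergence and formula (5).** Take $\tau=x_k/|x|$. Fix $t_0\ge0$ and $L\ge1$, and solve
$$\dot R=\sqrt{\kappa B|\rho|}\;R^{\beta+\alpha/2},\qquad R(t_0)=L .$$
Since $\beta+\alpha/2<1$, the solution is global, and $R(t)\to\infty$. Minimising the quadratic in $\mathcal N$ in (12) gives
$$\dot G\ge-\frac{\dot R^2}{2\kappa R^{1+\alpha+\beta}}-\frac{B|\rho|}2R^{\beta-1}=-\sqrt{B|\rho|/\kappa}\;R^{-1-\alpha/2}\dot R .$$
Integrating,
$$G(t)\ge G_L(c(t_0))-C_1\sqrt{|\rho|}\,L^{-\alpha/2}\qquad(t\ge t_0).$$

Let $S_L(c)=\sum x_k\min(1,L/|x|)c_x=\rho_k(c)-G_L(c)$. By conservation of mass, the last inequality reads
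$$S_{R(t)}(c(t))\le S_L(c(t_0))+C_1\sqrt{|\rho|}\,L^{-\alpha/2}.$$
Let $I_k$ be the infimum in (5), and let $\bar c$ be a weak\* limit of $c(t_n)$ with $t_n\to\infty$. Since $R(t_n)\to\infty$, Fatou's lemma gives $\rho_k(\bar c)\le I_k$.

Conversely, $S_L$ has a bounded weight, so it is weak\* continuous. Taking $t=t_n\to\infty$ in the infimum gives
$$I_k\le S_L(\bar c)+C_1\sqrt{|\rho|}\,L^{-\alpha/2}.$$
Letting $L\to\infty$ gives $I_k\le\rho_k(\bar c)$.

All limit points therefore have masses $(I_1,\dots,I_d)$. They are equilibria by Lemma 6, so they coincide by (11). Since the trajectory is weak\* precompact, it converges, and (5) holds.

**Step 3: the criterion (6).** Condition (6) makes the tails of $\|c(t)\|$ uniformly small, so it implies norm convergence.

For the converse take $\tau=1$, so that $\sum_{|x|>R}|x|c_x=G+R\mathcal N$. Solve
$$\dot R=BR^\beta(R/L)^{\alpha/2},\qquad R(t_0)=L,$$
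and put $K=4BL^{-\alpha}/\kappa$. Since $BR^\beta/2\le\dot R$, inequality (12) gives
$$\dot G\ge\frac\kappa2R^{1+\alpha+\beta}\mathcal N^2-2\dot R\,\mathcal N-\frac B2R^{\beta-1}G\ \ge\ -\frac B2R^{\beta-1}(G+K).$$
We have
$$\int_{t_0}^\infty\frac B2R^{\beta-1}dt=\frac12\int_L^\infty(L/R)^{\alpha/2}\frac{dR}R=\frac1\alpha .$$
Hence $G(t)+K\ge e^{-1/\alpha}G_L(c(t_0))$ for all $t\ge t_0$. If $c(t)$ converges in norm, then $G(t)\to0$. It follows that $G_L(c(t_0))\le e^{1/\alpha}K=C_2L^{-\alpha}$. ∎

## 4. Proof of Theorem 3

As in [5, 12], we compare the dissipation with the time that mass needs to reach large sizes. We replace the functional inequalities of those papers by a compactness argument.

**Step 1: a tail bound.** Let $\phi(x)=|x|^2/(|x|+R)$. With $i=|x|$ and $j=|y|$,
$$0\le\Delta\phi=\frac{Rij\,(i+j+2R)}{(i+R)(j+R)(i+j+R)}\le\frac{2Rij}{(i+R)(j+R)} .$$
By (S) and $i^\beta/(i+R)\le R^{\beta-1}$, we get $a_{x,y}\Delta\phi\le4AijR^{\beta-1}$. Lemma 4 yields

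$$\sum_{|x|>R}|x|c_x(t)\le2\sum_x\frac{|x|^2}{|x|+R}\,c_x(0)+4A|\rho|^2R^{\beta-1}t .\tag{13}$$

The first term on the right tends to zero as $R\to\infty$.

**Step 2: a good sequence of times.** Since $D$ is integrable in time, there are $t_n\to\infty$ such that $c^n=c(t_n)$ satisfies $t_nD(c^n)\to0$. We claim that, for each $k$,

$$\sum_x|x|\,\big|c^n_{e_k}c^n_x-r_k(x+e_k)\,c^n_{x+e_k}\big|\to0.\tag{14}$$

Suppose first that $\beta<1$. Put $\delta_n=(t_nD(c^n))^{1/2}+1/n$, and define $R_n$ by $R_n^{1-\beta}=t_n/\delta_n$. By (13), the mass of $c^n$ above $R_n$ tends to zero. Since $r_k$ is bounded by (R), the part of (14) with $|x|>R_n$ tends to zero.

For the remaining part, note that $b_{x,e_k}=a_{x,e_k}r_k(x+e_k)$. So (S) gives
$$\sum_{|x|\le R_n}|x|\Big(\sqrt{c^n_{e_k}c^n_x}-\sqrt{r_k(x+e_k)c^n_{x+e_k}}\Big)^2\le\kappa^{-1}R_n^{1-\beta}D(c^n)\le\delta_n/\kappa .$$
The Cauchy–Schwarz inequality and the mass bound now give (14).

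If $\beta=1$, the same sum taken over all $x$ is at most $D(c^n)/\kappa$, and (14) follows directly.

**Step 3: the defect measure.** Pass to a subsequence. By Lemma 6, we may assume that $c^n\to\bar c^z$ weak\* for some $z\in\mathcal E$. We may also assume that
$$\sum_x|x|c_x^n\,\delta_{\hat x}\longrightarrow\sum_x|x|\bar c^z_x\,\delta_{\hat x}+\nu$$
weakly as measures on $\Sigma$. By Fatou's lemma, $\nu\ge0$. If $g\in C(\Sigma)$ and $F_x/|x|-g(\hat x)\to0$ as $|x|\to\infty$, then

$$\sum_xF_xc^n_x\to\sum_xF_x\bar c^z_x+\int g\,d\nu .\tag{15}$$

In particular,

$$\rho=\rho(\bar c^z)+\int\theta\,d\nu(\theta).\tag{16}$$

By (14), for every $g\in C(\Sigma)$,
$$\sum_x|x|\,g(\hat x)\big(c^n_{e_k}c^n_x-r_k(x+e_k)c^n_{x+e_k}\big)\to0.$$
Apply (15) to both terms. In the second, shift the index and use (R) and the uniform continuity of $g$. The contributions of $\bar c^z$ cancel, leaving $\int g\,(z_k-\pi_k)\,d\nu=0$. Thus $\nu$ is concentrated on the compact set
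$$\Sigma_z=\{\theta\in\Sigma:\pi(\theta)=z\}.$$

If $z_k=0$, then $\theta_k=0$ on $\Sigma_z$, and (16) gives $\rho_k=0$. This is excluded, so $z\in\mathcal E_+$.

**Step 4: the escaping mass carries no relative entropy.** Let $\omega_x=-\ln\bar c_x^z$, so that $|\omega_x|\le C|x|$. We claim that for each $\varepsilon>0$ there is an open set $O\supset\Sigma_z$ in $\Sigma$ such that

$$|\omega_x|\le\varepsilon|x|\quad\text{whenever }\hat x\in O\text{ and }|x|\text{ is large}.\tag{17}$$

If $\Sigma_z$ is empty, take $O$ empty. Otherwise, by (R), there are $\delta>0$ and an integer $m_0\ge2d/\delta$ such that
$$|\ln(r_k(y)/z_k)|\le\varepsilon/2\quad\text{for all }k,\text{ if }|y|\ge m_0\text{ and }\operatorname{dist}(\hat y,\Sigma_z)<2\delta .$$
Let $O$ be the open $\delta$-neighbourhood of $\Sigma_z$.

Given $x$ with $\hat x\in O$, follow the lattice path $s\mapsto\lfloor sx\rfloor$, $0\le s\le1$, performing simultaneous jumps one at a time. Every point $y\ne0$ on it satisfies $|y-sx|\le d$ for some $s>0$. Hence $|\hat y-\hat x|\le2d/|y|$. A step from $y-e_k$ to $y$ changes $\omega$ by $\ln(r_k(y)/z_k)$. Therefore, for $|x|\ge m_0$,
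$$|\omega_x|\le\max_{|y|=m_0}|\omega_y|+\varepsilon|x|/2,$$
which proves (17).

The set $\Sigma\setminus O$ is closed and $\nu$-null. The portmanteau theorem and (17) give, for all large $M$,
$$\limsup_n\sum_{|x|>M}|\omega_x|c_x^n\le\varepsilon|\rho|+C\sum_{|x|>M}|x|\bar c^z_x .$$
It follows that $\sum\omega_xc^n_x\to\sum\omega_x\bar c^z_x$. Since $U$ is weak\* continuous,
$$H[c^n|z]=U(c^n)+\sum_x\omega_xc^n_x+\sum_x\bar c_x^z\longrightarrow H[\bar c^z|z]=0 .$$

**Step 5: conclusion.** By monotonicity, $H[c(t)|z]\to0$ as $t\to\infty$. Hence $c(t)\to\bar c^z$ weak\*.

For $w\in\mathcal E_+$, Fatou's lemma gives $\liminf_{t\to\infty}H[c(t)|w]\ge H[\bar c^z|w]$. Inserting this in (10) yields (3). The statement about the lost mass is (16).

For $d=1$ we have $\pi=z_s$. Either $\nu=0$ and $\rho_\infty=\rho\le\rho_s$, or $z=z_s$ and $\rho_\infty=\rho_s\le\rho$. This is (2). ∎

## 5. Proof of Theorem 1

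For $j\le i$ we have $(i+j)^\mu-i^\mu\le\mu j^\mu$. So the coefficients (4) satisfy

$$i^\beta j^\alpha\le a_{i,j}\le2i^\beta j^\alpha,\qquad b_{i,j}\le2i^\beta j^\alpha e^{-\sigma(1-\mu)j^\mu}\qquad(j\le i).\tag{18}$$

Thus (H1) and (H2) hold, and (R) is clear from the formula for $Q$. If $\alpha\le0$, then (S) holds and Theorem 3 applies. From now on $\alpha>0$. Then (P) holds and Theorem 2 gives convergence.

### 5.1 Proof of (a)

**Uniqueness and continuous dependence.** Let $c,\tilde c$ be solutions whose data have finite second moments. By Lemma 5 these moments stay locally bounded. Hence so does $\sum(i+j)|W_{i,j}|$ for both solutions, which justifies termwise differentiation of $\|c-\tilde c\|$.

With $v=c-\tilde c$ and $\psi(i)=i\operatorname{sgn}v_i$,
$$\frac d{dt}\|v\|=\frac12\sum_{i,j}\Delta\psi(i,j)\big(a_{i,j}(v_ic_j+\tilde c_iv_j)-b_{i,j}v_{i+j}\big).$$
Here $v_i\Delta\psi(i,j)\le2j|v_i|$ and $v_{i+j}\Delta\psi(i,j)\ge0$. Therefore
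$$\frac d{dt}\|v\|\le2A\big(\|c\|_2+\|\tilde c\|_2\big)\|v\| .$$
Finitely supported data thus have unique solutions. Along a line segment of such data in $X_\rho$, the state $c(t)$ depends continuously on the datum for each fixed $t$.

**Continuity of $\rho_\infty$ along such a segment.** By (5), $\rho_\infty$ is an infimum of continuous functions of the datum. So it is upper semicontinuous.

For the other direction we use, as in [3], the weak\* continuous Lyapunov functional
$$F(c)=H[c\,|\,z_s]=U(c)+\sigma\sum_i i^\mu c_i+\text{const}.$$
If $c(t)\to\bar c^{z_\infty}$, then $F(\bar c^{z_\infty})=\inf_tF(c(t))$. This is again upper semicontinuous in the datum.

For $0\le z'<z\le z_s$, identity (10) gives
$$F(\bar c^{z'})-F(\bar c^z)=H[\bar c^{z'}|z]+\big(\rho(\bar c^{z'})-\rho(\bar c^z)\big)\ln(z/z_s)>0.$$
So $z\mapsto F(\bar c^z)$ is continuous and strictly decreasing on $[0,z_s]$. Consequently $z_\infty$ is lower semicontinuous, and so is $\rho_\infty$. Hence $\rho_\infty$ is continuous along the segment.

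**The endpoints.** By (7), the data $m^N$ give $\rho_\infty\to0$.

Let $\bar c^{z^*}$ be the equilibrium of mass $\min(\rho,\rho_s)$. Let $c^N\in X_\rho$ agree with it at sizes $i<N$ and carry all the remaining mass at size $N$. Then $c^N\to\bar c^{z^*}$ weak\*. The limit $\bar c^{z_N}$ of the solution starting from $c^N$ satisfies
$$F(\bar c^{z_N})\le F(c^N)\to F(\bar c^{z^*}).$$
So $\liminf z_N\ge z^*$, and these data give $\rho_\infty\to\min(\rho,\rho_s)$.

The intermediate value theorem on the segment from $m^N$ to $c^N$, with $N$ large, proves (a). ∎

### 5.2 Proof of (b), and of necessity in (c)

Let
$$\mathcal K=\Big\{c\in X_\rho:\ \sum_i(i-L)_+c_i\le C_2L^{-\alpha}\text{ for all }L\ge1\Big\}.$$
This set is closed, bounded, and has uniformly small tails, so it is compact. By Theorem 2, every solution starting in $X_\rho\setminus\mathcal K$ has $\rho_\infty<\rho$.

Given $c\in X_\rho$ and a large integer $L$, put
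$$\varepsilon_L=3C_2L^{-\alpha}/\rho,\qquad c^{(L)}=(1-\varepsilon_L)c+\varepsilon_Lm^{2L}\in X_\rho .$$
Then $\sum(i-L)_+c^{(L)}_i\ge\varepsilon_L\rho/2>C_2L^{-\alpha}$, so $c^{(L)}\notin\mathcal K$. On the other hand,
$$\|c^{(L)}-c\|_p\le\varepsilon_L\big(\|c\|_p+\rho(2L)^{p-1}\big).$$
This tends to zero if $p<1+\alpha$ and $\|c\|_p<\infty$.

Taking $p=1$ shows that $\mathcal K$ is nowhere dense, which proves (b). Taking $c=\bar c$ shows that $p\ge1+\alpha$ is necessary in (c). ∎

### 5.3 Proof of sufficiency in (c)

It suffices to treat $p=1+\alpha$. We compare the solution with a slightly larger equilibrium in a weighted $\ell^1$ norm. Related weighted estimates for the Becker–Döring equations appear in [10].

Write $\bar c=\bar c^z$ and fix $\zeta\in(z,z_s)$. Put
$$\xi=\zeta/z_s<1,\qquad q_i=e^{-\sigma i^\mu},\qquad f_i=\bar c_i^\zeta=\xi^iq_i,\qquad u=c-f,\qquad g=u_+ .$$

**Step 1: small sizes.** Let $I$ be a large integer, to be fixed below in terms of $z$, $\zeta$ and the coefficients only. By Lemma 6,
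$$\bar c_i\Psi(c_i(t)/\bar c_i)\le H[c(0)|z],$$
and $H[\cdot|z]$ is norm continuous. So if $\delta$ is small enough, depending on $I$, then for all $t\ge0$

$$g_i(t)=0\quad(i\le I),\qquad u_1(t)\le-(\zeta-z)/2 .\tag{19}$$

**Step 2: an inequality for $g$.** Let $\hat a_{i,j}$ equal $a_{i,j}$ for $j<i$, $a_{i,i}/2$ for $j=i$, and $0$ for $j>i$. Define
$$\mathcal C(v,v')_n=\sum_{i+j=n}\hat a_{i,j}v_iv'_j-v_n\sum_ja_{n,j}v'_j,$$
$$(\mathcal Fv)_n=\sum_jb_{n,j}v_{n+j}-\frac{v_n}2\sum_{i+j=n}b_{i,j}.$$
Equation (1) reads $\dot c=\mathcal C(c,c)+\mathcal Fc$, and $f$ is stationary. Hence
$$\dot u=\mathcal Lu+\mathcal C(f,g)-\mathcal C(f,u_-),\qquad \mathcal Lv:=\mathcal C(v,c)+\mathcal Fv .$$

We claim that $\mathcal C(f,u_-)_n\ge0$ for $n>I$. For large $n$ and $j<n/2$,
$$f_{n-j}\ge\xi^{-j}f_n,\qquad a_{n-j,j}\ge(1-j/n)a_{n,j}\ge e^{-2j/n}a_{n,j}\ge\xi^{j/2}a_{n,j}.$$
Since $0\le u_-\le f$, this gives
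$$\frac{\mathcal C(f,u_-)_n}{f_n}\ge\sum_{j<n/2}(\xi^{-j/2}-1)\,a_{n,j}(u_-)_j-\sum_{j\ge n/2}a_{n,j}f_j .$$
By (19), the term $j=1$ is at least $(\xi^{-1/2}-1)(\zeta-z)/2$. The last sum tends to zero as $n\to\infty$. So the claim holds if $I$ is large.

The operator $\mathcal L$ has nonnegative off-diagonal entries, and $\dot g_n=\mathbf 1_{\{u_n>0\}}\dot u_n$ almost everywhere. By (19), $u_n>0$ only if $n>I$. Therefore, for every $n$,

$$\dot g_n\le(\mathcal Lg)_n+\sum_{i+j=n}\hat a_{i,j}f_ig_j .\tag{20}$$

**Step 3: the weighted estimate.** Let $w(n)=n^{1+\alpha}$ and $Y=\|g\|_{1+\alpha}$. Testing (20) with $w$ gives

$$\begin{aligned}Y(t)\le Y(0)+\int_0^t\sum_ig_i\Big[&\sum_{j\le i}a_{i,j}c_j\big(w(i+j)-w(i)\big)+\sum_{j\ge i}a_{i,j}f_j\,w(i+j)\\&-\frac12\sum_{j<i}b_{j,i-j}\,\Delta w(j,i-j)\Big]ds .\end{aligned}\tag{21}$$

To justify this, first test with the nonnegative, finitely supported function $w_N=\chi_Nw$. For $j\le i$ we have $|w_N(i+j)-w_N(i)|+w_N(j)\le Ci^\alpha j$, uniformly in $N$. By (18) and (H2), the terms in the bracket are then dominated, uniformly in $N$, by terms whose sum is at most $Ci^{\alpha+\beta}(1+\|c\|_{1+\alpha})$. The moment $\|c\|_{1+\alpha}$ is locally bounded by Lemma 5, and $\sum i^{\alpha+\beta}g_i\le\rho$. Dominated convergence gives (21).

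In the first sum of (21), use $c_j\le f_j+g_j$. Since $w(i+j)-w(i)\le4i^\alpha j$ for $j\le i$, the terms containing $g_j$ contribute at most $8i^{\alpha+\beta}Y$. Since $\Delta w\ge0$, the rest of the bracket is at most
$$\Gamma_i=\sum_{j\le i}a_{i,j}f_j\big(w(i+j)-w(i)\big)+\sum_{j\ge i}a_{i,j}f_jw(i+j)-\sum_{j<i/2}b_{j,i-j}\Delta w(j,i-j).$$
This quantity does not depend on the solution.

Let $\gamma=1$ if $\alpha<\beta$, and $\gamma=2$ if $\alpha=\beta$. For fixed $j$, as $i\to\infty$,
$$a_{i,j}/i^\beta\to\gamma j^\alpha,\qquad b_{j,i-j}/i^\beta\to\gamma j^\alpha q_j .$$
Both $(w(i+j)-w(i))/i^\alpha$ and $\Delta w(j,i-j)/i^\alpha$ tend to $(1+\alpha)j$. The middle sum in $\Gamma_i$ tends to zero. Dominated convergence in the first sum and Fatou's lemma in the third give
$$\limsup_{i\to\infty}\frac{\Gamma_i}{i^{\alpha+\beta}}\le-\gamma(1+\alpha)\sum_jj^{1+\alpha}(q_j-f_j)=:-2\Lambda<0 .$$

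Now fix $I$ so large that Step 2 applies and $\Gamma_i\le-\Lambda i^{\alpha+\beta}$ for $i>I$. Then (19) and (21) give
$$Y(t)\le Y(0)+\int_0^t(8Y-\Lambda)\sum_ii^{\alpha+\beta}g_i\,ds\le Y(0)+\rho\int_0^t(8Y-\Lambda)_+\,ds .$$

Since $f\ge\bar c$, we have $Y(0)\le\|c(0)-\bar c\|_{1+\alpha}<\delta$. Choose $\delta\le\Lambda/8$, small enough for Step 1. Gronwall's lemma applied to $(8Y-\Lambda)_+$ shows that $Y\le\Lambda/8$ for all times.

Hence $\sup_t\|c(t)\|_{1+\alpha}<\infty$, and the trajectory is precompact in norm. Its limit is an equilibrium of mass $\rho$, which must be $\bar c$. ∎
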